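\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{SL(2,\mathbb{Z})}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\wf}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\End}{End}
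\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Symplectic fermions and the Berezin--Fourier transform]
{The symplectic fermion $\SL$-action\\ as a Berezin--Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farsad, Gainutdinov and Runkel that, for $N$ pairs of symplectic fermions, Lyubashenko's projective $\SL$-action agrees with the modular action on pseudo-trace functions. The original proof first realises the symplectic fermion category by a quasi-Hopf algebra. We stay in the category itself, where two open Hopf link calculations determine the $S$-generator. It acts on the even part of a Gra\ss mann algebra as the Berezin--Fourier transform, and it permutes the three remaining basis vectors as $\tau\mapsto-1/\tau$ permutes Weber's modular functions.
\end{abstract}

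\keywords{Ribbon categories, vertex operator algebras, pseudo-trace functions, Berezin integral, Verlinde formula}

\maketitle

\section{Introduction}

We compare two actions of the modular group attached to symplectic fermions, one analytic and one categorical, by computing both directly. Their agreement is the main theorem of \cite{FGR2}; our contribution is a shorter proof. We begin with the setting.

For a rational vertex operator algebra (VOA) satisfying the usual finiteness and self-duality conditions, $\SL$ acts on the torus one-point functions \cite{Zhu}. The same action can be read off from the braiding and twist of the module category, and this fact underlies the Verlinde formula \cite{Hu}. Without semisimplicity, traces have to be supplemented by pseudo-traces \cite{Mi,AN}, and the categorical action is that of Lyubashenko \cite{Ly}. Gainutdinov and Runkel conjectured that the two still agree \cite{GR2}.

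Fix $N\ge1$. Let $\cV_\ev$ be the even part of the vertex operator super-algebra $\cV$ of $N$ pairs of symplectic fermions, and let $\SF=\SF(N,\beta)$, with $\beta=e^{-\ri\pi N/4}$, be the associated ribbon category \cite{DR,Ru}. The space $Z=\End(Id_{\SF})$ carries two actions.

\begin{itemize}
\item[(a)] \emph{VOA side.} The minimal projective generator of $\SF$ induces a $\cV_\ev$-module $\cG$ together with an algebra $\cE$ of endomorphisms, whose centre is $Z$. Pseudo-traces over $\cG$ give a map
\begin{equation}\label{eq:xi}
\xi\colon C(\cE)\longrightarrow C_1(\cV_\ev)
\end{equation}
from central forms to torus one-point functions. Suppose that $\xi$ is bijective, and let $\xi(\delta)$ be the $S$-transform of the vacuum character. The form $\delta$ turns out to be non-degenerate, so the modular action pulls back to $Z$ along $z\mapsto\xi(\delta(z\cdot-))$. We call its generators $S_Z$ and $T_Z$.

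\item[(b)] \emph{Categorical side.} A normalised integral for the coend gives Lyubashenko's operators $\sS$ and $\sT$ on $Z$. It also identifies the internal character of an object $U$ with an element $\phi_U\in Z$. The normalised integral is unique up to sign.
\end{itemize}

\begin{theorem}[{\cite[Thm.\,1.1 and Sec.\,6.2]{FGR2}}]\label{thm:main}
If \eqref{eq:xi} is bijective, then the actions \textup{(a)} and \textup{(b)} agree projectively. More precisely, for one of the two normalised integrals,
\[
S_Z=\sS\ ,\qquad T_Z=e^{2\pi\ri N/12}\,\sT\ ,
\]
and for each simple $U\in\SF$ the element $\phi_U$ corresponds to the character of the $\cV_\ev$-module induced from $U$.
\end{theorem}

The hypothesis is known to hold for every $N$. Indeed, $\xi$ is injective (see \cite{AN} or Lemma~\ref{lem:sep}), and $\dim C_1(\cV_\ev)=2^{2N-1}+3=\dim C(\cE)$ by \cite[Prop.\,5.2]{AC}.

The proof in \cite{FGR2} extends the case $N=1$ treated in \cite{GR1}. It constructs a ribbon quasi-Hopf algebra $\mathsf Q$ and an equivalence $\SF\simeq\mathrm{Rep}\,\mathsf Q$. This step passes through two auxiliary quasi-bialgebras and rests in part on computer algebra. The action (b) is then evaluated with the general quasi-Hopf formulas of \cite{FGR1}. Those formulas were later simplified in \cite{BGR}, but we know of no earlier proof of Theorem~\ref{thm:main} that avoids the equivalence.

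Our observation is that $\sS$ involves very little of the monoidal structure. It is determined by the Drinfeld map on class functions, that is, by open Hopf links. If the closed strand is untwisted, all associators that occur are identities, and the link is a Gaussian Berezin integral (Lemma~\ref{lem:ell}). If it is twisted, a single simple object has to be considered (Lemma~\ref{lem:chi}). The integral of the coend is then recognised from its image under the Drinfeld map. We need neither a quasi-fibre functor nor a formula for the product of the coend.

\begin{remark}\mbox{}
\begin{enumerate}
\item The view of $\sS$ as a Fourier transform is due to Lyubashenko and Majid \cite{LM}. For its factorisation through the Drinfeld map see \cite{Ke,FGST,GR2}. Open Hopf links are studied in \cite{GR3}, where the modified trace of $\SF$ is also computed.

\item The action (a) was computed in \cite[Sec.\,6 and App.\,A]{GR2}, and \cite{FGR2} takes that result as input. We rederive it to keep the proof self-contained. The idea of factorising over the $N$ pairs, with one modular parameter for each pair, is taken from \cite{GR2}.

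\item Other parts of the conjectures in \cite{GR2} have since been settled in general. See \cite{GZ,St} for the pseudo-trace map and \cite{Mc} for modularity of the module category. We do not use these results.

\item The equivalence $\SF\simeq\mathrm{Rep}\,\mathsf Q$ is a separate theorem of \cite{FGR2}, which we neither use nor reprove. As in \cite{FGR2}, no ribbon equivalence between $\SF$ and $\mathrm{Rep}\,\cV_\ev$ is asserted.
\end{enumerate}
\end{remark}

Section~\ref{sec:SF} lists the data of $\SF$ that we need. The action (b) is computed in Section~\ref{sec:coend}, and it is compared with (a) in Section~\ref{sec:compare}.

\subsection*{Convention}
The twist of $\SF$ corresponds to $e^{-2\pi\ri L_0}$, whereas $\tau\mapsto\tau+1$ produces $e^{2\pi\ri L_0}$. Following \cite[Sec.\,6.2]{FGR2}, the action (b) is therefore taken in $\cC:=\SF^{\mathrm{rev}}$, the same monoidal category with inverse braiding and twist.

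\section{The symplectic fermion category}\label{sec:SF}

In this section we fix notation for the Gra\ss mann algebra and recall part of the definition of $\SF(N,\beta)$. Until the end of Section~\ref{sec:coend}, $\beta$ may be any solution of $\beta^4=(-1)^N$.

\subsection{The Berezin--Fourier transform}

Let $\Lambda$ be the Gra\ss mann algebra on odd generators $a_1,b_1,\dots,a_N,b_N$, and let $\Lambda_\ev$ be its even part. With primitive generators, $\Lambda$ is a Hopf super-algebra. We write $h\mapsto\sum h'\otimes h''$ for the coproduct, $\varepsilon$ for the counit and $\bar h=(-1)^{|h|}h$ for the antipode. Set
\[
\gamma=\sum_j a_jb_j\ ,\qquad t=a_1b_1\cdots a_Nb_N\ ,\qquad
C=\sum_j(b_j\otimes a_j-a_j\otimes b_j)\ .
\]
The Berezin integral $\int h$ is the coefficient of $t$ in $h$. The pairing $\int h_1h_2$ is non-degenerate on $\Lambda$ and on $\Lambda_\ev$. Define
\begin{equation}\label{eq:F}
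\cF(h)=\big(\textstyle\int\otimes\,\id\big)\big((h\otimes1)\,e^{-2C}\big)\ .
\end{equation}
For one pair we have $e^{sC}=1\otimes1+sC-s^2\,ab\otimes ab$, and so
\begin{equation}\label{eq:F1}
\cF(1)=-4ab\ ,\qquad \cF(a)=-2a\ ,\qquad \cF(b)=-2b\ ,\qquad \cF(ab)=1\ .
\end{equation}
In general, $e^{sC}$ and $t$ are products of even factors, one for each pair. Hence, if $h_j$ involves only $a_j$ and $b_j$, then $\cF(h_1\cdots h_N)$ is obtained by applying \eqref{eq:F1} to each factor. Since $C$ is fixed by the super-flip, we also have
\begin{equation}\label{eq:Fsym}
\textstyle\int u_1\,\cF(u_2)=\int\cF(u_1)\,u_2\qquad\text{for } u_1,u_2\in\Lambda_\ev\ .
\end{equation}

\subsection{Objects and natural endomorphisms}

We have $\SF=\SF_0\oplus\SF_1$, where $\SF_0$ consists of finite-dimensional $\Lambda$-super-modules and $\SF_1$ of finite-dimensional super-vector spaces. Morphisms are even. The simple objects are $\one,\Pi\one\in\SF_0$ and $T,\Pi T\in\SF_1$. Here $\one$ and $T$ are copies of $\C^{1|0}$, and $\Pi$ reverses parity.

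Let $\omega$ be the parity involution and $p$ the projection onto $\SF_1$. Then $\SF$ is the category of finite-dimensional modules over
\begin{equation}\label{eq:E}
\cE=(\Lambda\oplus\C p)\rtimes\langle\omega\rangle\ ,
\end{equation}
and $Z$ is the centre of $\cE$. A central element $h_1+h_2\omega$ has $h_1,h_2$ even, and $h_2\omega$ commutes with the generators only if $h_2\in\C t$. Thus
\begin{equation}\label{eq:Z}
Z=\Lambda_\ev\oplus\C z_0\oplus\C z_1\oplus\C z_2\ ,\qquad
z_0=p\omega\ ,\quad z_1=p\ ,\quad z_2=2^N\beta^2\,t\omega\ .
\end{equation}
The unit of $Z$ is $1_\Lambda+p$.

\subsection{Ribbon structure}

By \cite{DR,Ru}, $\SF$ is a finite ribbon category. It is factorisable by \cite[Prop.\,5.3]{DR} and \cite{Sh}. The following formulas are part of its definition, which is also summarised in \cite[Sec.\,2]{FGR2}.

The tensor product $*$ respects the grading by the two sectors. If one of $X,Y$ lies in $\SF_0$, then $X*Y=X\otimes Y$ as a super-vector space, with $\Lambda$ acting through its coproduct when both do. If $X,Y\in\SF_1$, then $X*Y$ is the free module $\Lambda\otimes X\otimes Y$. The same rules apply to morphisms.

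The associator $\alpha_{X,X',Y}\colon X*(X'*Y)\to(X*X')*Y$ is the identity whenever $X,X'\in\SF_0$. The only other case we need is $X=X'=T$. Then source and target are both $\Lambda\otimes Y$, and
\begin{equation}\label{eq:ass}
\alpha_{T,T,Y}(h\otimes y)=
\begin{cases}
\sum h'\otimes h''y\ , & Y\in\SF_0\ ,\\
J(h)\otimes y\ , & Y\in\SF_1\ ,
\end{cases}
\end{equation}
where $J(h)=\beta^{-2}(\id\otimes\int)\big(e^{-C}(1\otimes h)\big)$. The lowest and highest terms of $e^{-C}$ are $1\otimes1$ and $(-1)^N\,t\otimes t$, so
\begin{equation}\label{eq:J}
\textstyle\varepsilon\circ J=\beta^{-2}\int\ ,\qquad J(1)=\beta^2t\ .
\end{equation}

The twist of $\SF$ is $\theta=e^{2\gamma}$ on $\SF_0$ and $\theta=\beta^{-1}\omega$ on $\SF_1$. The double braiding $m_{X,Y}=\theta_{X*Y}\circ(\theta_X^{-1}*\theta_Y^{-1})$ is therefore
\begin{equation}\label{eq:m}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
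m_{X,Y} & Y\in\SF_0 & Y\in\SF_1\\ \hline
X\in\SF_0 & e^{-2C} & e^{-2\gamma}\omega_X\otimes\id_Y\\
X=T & e^{-2\gamma}\omega_Y & \beta^2e^{2\gamma}\otimes\omega_Y
\end{array}
\end{equation}

Duals in $\SF_0$ are those of super-vector spaces, and a generator $x$ of $\Lambda$ acts on $f\in X^*$ by $xf=(-1)^{|f|+1}f(x\cdot-)$. Further, $T^*=T$, $\ev_T=\varepsilon$ and $\coev_T=\beta^2t$. In any ribbon category with braiding $c$, the right coevaluation is $\widetilde\coev_X=(\id*\theta_X)\circ c_{X,X^*}\circ\coev_X$. In $\SF$ we have $c_{T,T}=\beta e^{\gamma}$, and on $\Pi\one$ the braiding is the super-flip. So in $\SF$ and in $\cC$ alike,
\begin{equation}\label{eq:coev}
\widetilde\coev_T=\beta^2t\ ,\qquad \widetilde\coev_{\Pi\one}=-v^*\otimes v\ ,
\end{equation}
where $v$ spans $\Pi\one$ and $v^*(v)=1$.

\section{The coend and the $\SL$-action on $Z$}\label{sec:coend}

In this section we compute Lyubashenko's action for $\cC$. The result is Theorem~\ref{thm:cat}.

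\subsection{The Drinfeld map and the definition of $\sS$}\label{sec:general}

The facts recalled here hold in every factorisable finite ribbon category \cite{Ly,KL,Sh}. We follow the conventions of \cite[Secs.\,2,\,3]{GR2} and \cite[Sec.\,2]{GR3}.

The coend $\cL=\int^XX^**X$, with structure maps $\iota_X\colon X^**X\to\cL$, is a Hopf algebra with a Hopf pairing $\varpi$. Elements of $\cC(\one,\cL)$ are called \emph{class functions}. Examples are the internal characters $\chi_U=\iota_U\circ\widetilde\coev_U$, and $\chi_\one$ is the unit of $\cL$. An element $z\in Z$ defines an endomorphism $z_\cL$ of $\cL$ and a form $\psi(z)$ on $\cL$ by
\[
z_\cL\circ\iota_X=\iota_X\circ(\id*z_X)\ ,\qquad
\psi(z)\circ\iota_X=\ev_X\circ(\id*z_X)\ .
\]
Thus $\psi(z)=\varepsilon_\cL\circ z_\cL$ and $z_\cL=(\psi(z)*\id)\circ\Delta_\cL$. We abbreviate $z\triangleright\chi=z_\cL\circ\chi$. We use three standard facts.
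\begin{itemize}
\item[(i)] The equation $\psi(D(\chi))=\varpi\circ(\chi*\id)$ defines a bijection $D\colon\cC(\one,\cL)\to Z$, the \emph{Drinfeld map}. It satisfies $D(\chi_{U*V})=D(\chi_U)D(\chi_V)$.
\item[(ii)] The cointegrals, that is, the forms $\lambda$ with $(\lambda*\id)\circ\Delta_\cL=\chi_\one\circ\lambda$, make up a one-dimensional space. It is the image under $\psi\circ D$ of the space of integrals.
\item[(iii)] If $I$ is a non-zero integral, then $z\mapsto z\triangleright I$ is a bijection $Z\to\cC(\one,\cL)$.
\end{itemize}
An integral $I$ is \emph{normalised} if $\varpi\circ(I*I)=1$. Given such an $I$, the data in (b) are defined by
\begin{equation}\label{eq:defS}
\sS(z)=D(z\triangleright I)\ ,\qquad \sT(z)=\theta^{-1}z\ ,\qquad \phi_U\triangleright I=\chi_U\ .
\end{equation}
Recall that $\theta^{-1}$ is the twist of $\cC$.

By definition, $\varpi\circ(\iota_X*\iota_Y)$ is the double braiding of $X$ and $Y^*$ in $\cC$, followed by $\ev_X*\ev_Y$. Sliding it across $\ev_Y$ turns it into the inverse double braiding of $X$ and $Y$ in $\cC$, which is $m_{X,Y}$. Hence $D(\chi)_Y=d_Y\circ(\chi*\id_Y)$, where $d_Y\colon\cL*Y\to Y$ is the open Hopf link
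\begin{equation}\label{eq:d}
d_Y\circ(\iota_X*\id_Y)=(\ev_X*\id_Y)\circ\alpha_{X^*,X,Y}\circ(\id_{X^*}*m_{X,Y})\circ\alpha_{X^*,X,Y}^{-1}\ .
\end{equation}

\subsection{Class functions from the untwisted sector}

The object $X^**X$ lies in $\SF_0$ for $X$ in either sector. So $\cL$ is a $\Lambda$-super-module, and the class functions are its even invariant vectors.

For $s\in\mathbb Z/2$ let $P_s=\Lambda v_s$ be the free module on a generator of parity $s$. We regard $f\in\Lambda^*$ as the form $hv_s\mapsto f(h)$ on $P_s$, of parity $|f|+s$, and we set
\[
[f]_s=\iota_{P_s}(f\otimes v_s)\in\cL\ .
\]
Let $X\in\SF_0$ and let $v\in X$ be homogeneous. Dinaturality for the morphism $P_{|v|}\to X$ that sends the generator to $v$ gives
\begin{equation}\label{eq:dinat}
\iota_X(g\otimes v)=\big[\,h\mapsto g(hv)\,\big]_{|v|}\qquad\text{for } g\in X^*\ .
\end{equation}
In particular $\chi_\one=[\varepsilon]_0$ and, by \eqref{eq:coev}, $\chi_{\Pi\one}=-[\varepsilon]_1$.

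\begin{lemma}\label{lem:ell}
Let $u\in\Lambda_\ev$ and $f(h)=\int uh$. Then $\ell(u):=\frac12([f]_0+[f]_1)$ is a class function, and
\[
D(\ell(u))=\cF(u)\ \in\ \Lambda_\ev\subset Z\ .
\]
\end{lemma}

\begin{proof}
Let $x$ be a generator of $\Lambda$, and put $f'(h)=f(xh)$. Since $f$ is even, $f(hx)=-f'(h)$. By \eqref{eq:dinat},
\[
x\,[f]_s=\iota_{P_s}\big(xf\otimes v_s+(-1)^sf\otimes xv_s\big)=(-1)^{s+1}\big([f']_s+[f']_{s+1}\big)\ .
\]
The sum over $s$ is zero, so the even vector $\ell(u)$ is invariant.

For $X=P_s$ the associators in \eqref{eq:d} are identities. The first row of \eqref{eq:m} then gives
\begin{equation}\label{eq:dfs}
d_Y([f]_s\otimes y)=
\begin{cases}
(f\otimes\id)(e^{-2C})\,y=\cF(u)\,y\ , & Y\in\SF_0\ ,\\
(-1)^sf(e^{-2\gamma})\,y\ , & Y\in\SF_1\ .
\end{cases}
\end{equation}
No parity signs occur in the first line, because only terms of $e^{-2C}$ with two even tensor factors contribute. Averaging over $s$ proves the claim.
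\end{proof}

\subsection{Internal characters}

\begin{lemma}\label{lem:chi}
We have
\begin{align*}
D(\chi_\one)&=p+1_\Lambda\ , & D(\chi_T)&=2^N(z_0+z_2)\ ,\\
D(\chi_{\Pi\one})&=p-1_\Lambda\ , & D(\chi_{\Pi T})&=2^N(z_0-z_2)\ .
\end{align*}
\end{lemma}

\begin{proof}
The left column is \eqref{eq:dfs} for $u=t$, where $f=\varepsilon$. To find $D(\chi_T)_Y$ we follow the vector $\widetilde\coev_T\otimes y=\beta^2t\otimes y$ through \eqref{eq:d}.

Let $Y\in\SF_0$. By \eqref{eq:ass}, $\alpha^{-1}(h\otimes y)=\sum h'\otimes\overline{h''}y$, and $(\varepsilon\otimes\id)\circ\alpha$ is the action of $\Lambda$ on $Y$. Using $\omega\bar h=h\omega$ we obtain
\[
\beta^2t\otimes y\ \mapsto\ \beta^2\sum t'\otimes\overline{t''}y\ \mapsto\ \beta^2\sum t'\otimes t''e^{-2\gamma}\omega y\ \mapsto\ \beta^2\sum t't''e^{-2\gamma}\omega y\ .
\]
The algebra map $h\mapsto\sum h'h''$ doubles each generator. So the result is $4^N\beta^2t\omega y=2^Nz_2y$.

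Let $Y\in\SF_1$. By \eqref{eq:J} and \eqref{eq:m} the same three steps give
\[
\beta^2t\otimes y\ \mapsto\ 1\otimes y\ \mapsto\ \beta^2e^{2\gamma}\otimes\omega y\ \mapsto\ \big(\textstyle\int e^{2\gamma}\big)\,\omega y=2^Nz_0y\ .
\]
The formula for $\Pi T=\Pi\one*T$ follows from the multiplicativity in (i).
\end{proof}

\subsection{The integral and the $S$-generator}

\begin{theorem}\label{thm:cat}
The class function
\[
I=2^{-N}\beta^{-2}\,\ell(1_\Lambda)+2^{-N-1}(\chi_T-\chi_{\Pi T})
\]
is a normalised integral. For this choice, and for $u\in\Lambda_\ev$,
\begin{equation}\label{eq:S}
\sS(u)=2^{-N}\beta^{-2}\cF(u)\ ,\qquad \sS(z_0)=z_0\ ,\qquad \sS(z_1)=z_2\ ,\qquad \sS(z_2)=z_1\ .
\end{equation}
Moreover,
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi_\one&=z_2+2^N\beta^2t\ , &\qquad \phi_T&=2^N(z_0+z_1)\ ,\\
\phi_{\Pi\one}&=z_2-2^N\beta^2t\ , &\qquad \phi_{\Pi T}&=2^N(z_0-z_1)\ .
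\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:dinat} we have $u\triangleright\ell(1_\Lambda)=\ell(u)$ and $t\omega\triangleright\ell(1_\Lambda)=\frac12([\varepsilon]_0-[\varepsilon]_1)$. On $\chi_T$ and $\chi_{\Pi T}$, an element $z\in Z$ acts by the scalars $z_T$ and $z_{\Pi T}$. Therefore
\begin{equation}\label{eq:rad}
\begin{aligned}
u\triangleright I&=2^{-N}\beta^{-2}\ell(u)\ , &\qquad z_0\triangleright I&=2^{-N-1}(\chi_T+\chi_{\Pi T})\ ,\\
z_2\triangleright I&=\tfrac12(\chi_\one+\chi_{\Pi\one})\ , &\qquad z_1\triangleright I&=2^{-N-1}(\chi_T-\chi_{\Pi T})\ .
\end{aligned}
\end{equation}
Applying $D$ and Lemmas~\ref{lem:ell} and~\ref{lem:chi} gives the values in \eqref{eq:S}. Since $\ell(t)=\frac12(\chi_\one-\chi_{\Pi\one})$, equation \eqref{eq:rad} also shows that the four elements in \eqref{eq:phi} send $I$ to the four internal characters.

It remains to check that $I$ is a normalised integral. As $\cF(1_\Lambda)=(-4)^Nt$ and $(-1)^N\beta^{-2}=\beta^2$, the two lemmas give
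\[
n:=D(I)=2^N\beta^2t+z_2=2^N\beta^2\,t(1+\omega)\ .
\]
For every $X$, the image of $n_X$ is even and is annihilated by the generators of $\Lambda$. So $n_X$ factors through a direct sum of copies of $\one$, and dinaturality yields
\[
\iota_X\circ(\id*n_X)=\chi_\one\circ\ev_X\circ(\id*n_X)\ .
\]
This says that $\psi(n)$ is a cointegral. By (i) and (ii), $I$ is an integral. Finally, we saw above that $n\triangleright I=\chi_\one$, and hence
\[
\varpi\circ(I*I)=\psi(n)\circ I=\varepsilon_\cL\circ\chi_\one=1\ .\qedhere
\]
\end{proof}

\begin{remark}
Replacing $m$ by $m^{-1}$ does not change the results of Lemmas~\ref{lem:ell} and~\ref{lem:chi}. So $\SF$ and $\cC$ have the same operator $\sS$, and only $\sT$ is inverted. For every $\beta$, \eqref{eq:S} thus reproduces the matrices of \cite[Sec.\,5]{FGR2}, with the sign called $\nu$ there equal to $1$.
\end{remark}

\section{Agreement of the two $\SL$-actions}\label{sec:compare}

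In this section we show that the pseudo-trace functions also transform by \eqref{eq:S}. From now on $\beta=e^{-\ri\pi N/4}$, so that $2^{-N}\beta^{-2}=(\ri/2)^N$. We write $q=e^{2\pi\ri\tau}$.

\subsection{Pseudo-trace functions}

The super-algebra $\cV$ is generated by odd fields of weight one \cite{Ab}. The only non-zero anticommutators of their modes are
\[
\{(a_j)_m,(b_j)_{-m}\}=\ri\pi m\ .
\]
The conformal vector is $\frac1{\ri\pi}\sum_j(b_j)_{-1}(a_j)_{-1}\vac$, and $c=-2N$.

An object $X\in\SF_0$ induces a Fock module $\widehat X$ with integral modes, in which the zero modes act on the ground states $X$ through $\Lambda$. An object $X\in\SF_1$ induces a twisted Fock module $\widehat X$ with modes in $\mathbb Z+\frac12$. The $\cV_\ev$-module attached to $X$ is the even part $\widehat X_\ev$, and $\widehat\one=\cV$. The projective generator $P_0\oplus P_1\oplus T\oplus\Pi T$ thus gives
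\[
\cG=\widehat\Lambda\oplus\widehat T\ ,
\]
with both parities included. Its endomorphisms induce the algebra generated by the zero modes, the projection $p$ onto $\widehat T$ and the parity $\omega$ of $\cG$. This is the algebra $\cE$ of \eqref{eq:E}, and each element of \eqref{eq:Z} induces the operator of the same name. If $H$ denotes the level, then\footnote{The first formula for $L_0$ displayed in \cite[Sec.\,6.1]{FGR2} lacks a factor $\frac12$ in its zero-mode term. The computation of $T_Z$ there uses the value given here.}
\begin{equation}\label{eq:L0}
L_0=H+\tfrac{\ri}{\pi}\gamma\quad\text{on }\widehat\Lambda\ ,\qquad
L_0=H-\tfrac N8\quad\text{on }\widehat T\ .
\end{equation}

For $v\in\cV_\ev$, let $o(v)$ be its level-preserving mode and put $A=o(v)\,q^{L_0-c/24}$. For a central form $\varphi$, the value $\xi(\varphi)(v,\tau)$ is $\varphi$ applied to the Hattori--Stallings trace of $A$ over $\cE$, summed over the levels. We use two general facts.
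\begin{itemize}
\item[(iv)] The VOA $\cV_\ev$ is $C_2$-cofinite \cite{Ab}, and so the series $\xi(\varphi)$ converge and lie in $C_1(\cV_\ev)$ \cite[Thm.\,4.3.4]{AN}.
\item[(v)] The space $C_1(\cV_\ev)$ is stable under $\SL$ \cite{Zhu,DLM}. The generators act by $(TF)(v,\tau)=F(v,\tau+1)$ and $(SF)(v,\tau)=\tau^{-h}F(v,-1/\tau)$, where $L[0]v=hv$ and $L[n]$ are Zhu's square-bracket Virasoro modes.
\end{itemize}

The monomials $x$ in the negative modes form a basis of $\widehat\Lambda$ over the zero-mode algebra $\Lambda$, and a basis of $\widehat T$ over $\C$. On either module put $\tr A=\sum_xA_{xx}$ and $\str A=\sum_x(-1)^{|x|}A_{xx}$. These lie in $\Lambda_\ev$ for $\widehat\Lambda$ and in $\C$ for $\widehat T$. As an $\cE$-module, $\cG$ is the direct sum of the $\cE x$. Each $\cE x$ is the projective module of the idempotent $\frac12(1+(-1)^{|x|}\omega)$ in the relevant block. Hence
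\begin{equation}\label{eq:HS}
\xi(\varphi)(v,\tau)=\tfrac12\,\varphi\big(\tr_{\widehat\Lambda}A+\omega\str_{\widehat\Lambda}A+p\tr_{\widehat T}A+p\omega\str_{\widehat T}A\big)\ .
\end{equation}

We now \emph{define} $\delta\in\cE^*$ by
\[
\textstyle\delta(h\omega)=2^{-N}\beta^{-2}\int h\ ,\qquad \delta(p\omega)=2^{-N}\ ,\qquad \delta(h)=\delta(p)=0\qquad(h\in\Lambda)\ .
\]
In Section~\ref{sec:end} we will see that this is the form required in (a). It is central because $\Lambda$ is super-commutative, and it is non-degenerate because the Berezin pairing is. Every central form is therefore $\delta(z\cdot-)$ for a unique $z\in Z$. Write $F_z=\xi(\delta(z\cdot-))$. For $u\in\Lambda_\ev$, \eqref{eq:HS} becomes
\begin{equation}\label{eq:Fz}
\begin{aligned}
2^{N+1}F_u&=\textstyle\beta^{-2}\int u\,\str_{\widehat\Lambda}A\ , &\qquad 2^{N+1}F_{z_0}&=\tr_{\widehat T}A\ ,\\
2^{N+1}F_{z_2}&=2^N\varepsilon(\tr_{\widehat\Lambda}A)\ , &\qquad 2^{N+1}F_{z_1}&=\str_{\widehat T}A\ .
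\end{aligned}
\end{equation}

\subsection{One pair of fermions}

In this subsection $N=1$, and we write $\cW$ for $\cV_\ev$. Put $g=\str_{\widehat\Lambda}A$ and $f_k=4F_{z_k}$ for $k=0,1,2$. By \eqref{eq:Fz} and (iv), the $f_k$ and both components of $g$ lie in $C_1(\cW)$. On the vacuum, \eqref{eq:L0} gives
\begin{equation}\label{eq:vac}
g(\vac,\tau)=\eta(\tau)^2(1-2\tau\,ab)\ ,\qquad f_k(\vac,\tau)=\wf_k(\tau)^2\ .
\end{equation}
Here $\eta$ and $\wf_k$ are the functions of Dedekind and Weber,
\begin{align*}
\eta&=q^{\frac1{24}}\prod_{n\ge1}(1-q^n)\ , & \wf_0&=q^{-\frac1{48}}\prod_{n\ge1}(1+q^{n-\frac12})\ ,\\
\wf_2&=\sqrt2\,q^{\frac1{24}}\prod_{n\ge1}(1+q^n)\ , & \wf_1&=q^{-\frac1{48}}\prod_{n\ge1}(1-q^{n-\frac12})\ .
\end{align*}
It is classical that $\tau\mapsto-1/\tau$ multiplies $\eta^2$ by $-\ri\tau$, fixes $\wf_0$, and exchanges $\wf_1$ and $\wf_2$.

Set $w_r=L[-2]^r\vac$ for $r\ge0$. One of the axioms for $F\in C_1(\cW)$ is
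\[
F(L[-2]v,\tau)=\kappa\,\partial_\tau F(v,\tau)+\sum_{l\ge0}E_{2l+2}(\tau)\,F(L[2l]v,\tau)\ ,
\]
where the $E_{2l+2}$ are Eisenstein series and the constant $\kappa\ne0$ depends on normalisations \cite{Zhu,DLM}. By the Virasoro relations, $L[2l]w_r$ is a multiple of $w_{r-l}$ for $0\le l\le r$, and it is zero for $l>r$. Induction on $r$ gives
\begin{equation}\label{eq:ward}
F(w_r,\tau)=\nabla_rF(\vac,\tau)\qquad\text{for all } F\in C_1(\cW)\ .
\end{equation}
Here $\nabla_r$ is a differential operator with leading term $\kappa^r\partial_\tau^r$, and it does not depend on $F$.

Let $B$ be the set consisting of all $w_r$ and of the odd vectors $a_{-1}\vac$ and $b_{-1}\vac$. The latter two have $L[0]$-weight one. For $x\in\{a,b\}$ we set
\begin{equation}\label{eq:odd}
g(x_{-1}\vac,\tau)=\eta(\tau)^2\,x\ ,\qquad f_k(x_{-1}\vac,\tau)=0\ .
\end{equation}

\begin{lemma}\label{lem:one}
On all vectors in $B$, with $S$ given by the formula in \textup{(v)},
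\[
Sg=\tfrac{\ri}2\,\cF(g)\ ,\qquad Sf_0=f_0\ ,\qquad Sf_1=f_2\ ,\qquad Sf_2=f_1\ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F1}, both sides of the first identity equal $-\ri\eta^2(\tau+2ab)$ on $\vac$, and both equal $-\ri\eta^2x$ on $x_{-1}\vac$. The other identities are Weber's on $\vac$, and they are trivial on $x_{-1}\vac$. In each identity, the difference of the two sides has components in $C_1(\cW)$. These vanish on $\vac$, and so by \eqref{eq:ward} on all $w_r$.
\end{proof}

\subsection{Product vectors}

For general $N$, the super-algebra $\cV$ and its modules $\widehat\Lambda$ and $\widehat T$ are $N$-fold tensor powers of those for one pair. A \emph{test vector} is an even vector $v=v_1\otimes\dots\otimes v_N$ with all $v_j\in B$. Its $L[0]$-weight is the sum of the weights of the $v_j$.

For such a $v$, the operator $o(v)$ is a sum of products of modes of the $v_j$. A term contributes to a diagonal entry $A_{xx}$ only if it preserves the level of each pair separately. The only such term is $o(v_1)\cdots o(v_N)$. For odd $v_j$, the factor $o(v_j)$ is the zero mode $a_j$ or $b_j$ on $\widehat\Lambda$, while on $\widehat T$ there is no level-preserving mode. This matches \eqref{eq:odd}. So the traces in \eqref{eq:Fz} factorise:
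\begin{equation}\label{eq:prod}
\begin{aligned}
2^{N+1}F_u(v,\tau)&=\textstyle\beta^{-2}\int u\;g(v_1,\tau)\cdots g(v_N,\tau)\ ,\\
2^{N+1}F_{z_k}(v,\tau)&=f_k(v_1,\tau)\cdots f_k(v_N,\tau)\ ,
\end{aligned}
\end{equation}
where $g(v_j,\tau)$ is written in the generators $a_j,b_j$.

\begin{lemma}\label{lem:sep}
If $F_z$ vanishes on all test vectors, then $z=0$.
\end{lemma}

\begin{proof}
Write $z=u+\sum_k\mu_kz_k$, and consider the holomorphic function
\[
\Phi(\tau_1,\dots,\tau_N)=\beta^{-2}\int u\prod_j\eta(\tau_j)^2(1-2\tau_j\,a_jb_j)\ +\ \sum_k\mu_k\prod_j\wf_k(\tau_j)^2\ .
\]
Take $v_j=w_{r_j}$ in \eqref{eq:prod}. By \eqref{eq:vac} and \eqref{eq:ward}, $(\nabla_{r_1}\otimes\dots\otimes\nabla_{r_N})\Phi$ vanishes on the diagonal $\tau_1=\dots=\tau_N$ for all $r_j\ge0$. By induction on the order, all partial derivatives of $\Phi$ vanish there, and so $\Phi=0$.

The five functions $\eta^2$, $\tau\eta^2$, $\wf_0^2$, $\wf_1^2$, $\wf_2^2$ are linearly independent, as the first two terms of their expansions show. Their $N$-fold products in separate variables are then linearly independent too. Hence all $\mu_k$ vanish.

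Now fix $\tau$. Since $\eta(\tau)\ne0$, the values of $g$ on $w_0$, $w_1$, $a_{-1}\vac$, $b_{-1}\vac$ form a basis of the Gra\ss mann algebra of one pair. So the products $g(v_1,\tau)\cdots g(v_N,\tau)$ in \eqref{eq:prod} span $\Lambda_\ev$, and $u=0$.
\end{proof}

\subsection{Comparison of the actions}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the integral $I$ of Theorem~\ref{thm:cat}.

\emph{The $S$-generator.} Let $v$ be a test vector and put $G=g(v_1,\tau)\cdots g(v_N,\tau)\in\Lambda_\ev$. By \eqref{eq:prod}, Lemma~\ref{lem:one}, \eqref{eq:Fsym} and \eqref{eq:S},
\[
2^{N+1}(SF_u)(v,\tau)=\beta^{-2}\Big(\frac{\ri}2\Big)^N\!\int u\,\cF(G)=\beta^{-2}\int\sS(u)\,G=2^{N+1}F_{\sS(u)}(v,\tau)\ .
\]
In the same way, on test vectors $S$ fixes $F_{z_0}$ and exchanges $F_{z_1}$ with $F_{z_2}$. So for every $z\in Z$ the functions $SF_z$ and $F_{\sS(z)}$ agree on test vectors. By (v) and the surjectivity of $\xi$, we have $SF_z=F_{z'}$ for some $z'\in Z$. Lemma~\ref{lem:sep} gives $z'=\sS(z)$, that is,
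\begin{equation}\label{eq:SF}
SF_z=F_{\sS(z)}\ .
\end{equation}

\emph{The $T$-generator.} By \eqref{eq:L0}, $e^{2\pi\ri L_0}$ acts as $e^{-2\gamma}$ on $\widehat\Lambda$ and as $\beta\omega$ on $\widehat T$. It is therefore the central element $\theta^{-1}$ of $\cE$. Central elements can be moved out of the Hattori--Stallings trace, and $-c/24=N/12$. Hence
\begin{equation}\label{eq:TF}
TF_z=e^{2\pi\ri N/12}\,F_{\sT(z)}\ .
\end{equation}

\emph{Characters.} Applying $\varepsilon=\int t\cdot(-)$ to $\tr_{\widehat\Lambda}A$ and $\str_{\widehat\Lambda}A$ gives the trace and the super-trace on the quotient $\widehat\one$ of $\widehat\Lambda$. So \eqref{eq:phi} and \eqref{eq:Fz} yield, for $U\in\{\one,T\}$,
\[
F_{\phi_U}=\tfrac12\big(\tr_{\widehat U}A+\str_{\widehat U}A\big)\ ,\qquad
F_{\phi_{\Pi U}}=\tfrac12\big(\tr_{\widehat U}A-\str_{\widehat U}A\big)\ .
\]
These are the characters of $\widehat U_\ev$ and $\widehat{\Pi U}_\ev$.

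\emph{The form $\delta$.} In particular, $F_{\phi_\one}$ is the vacuum character. The element $\sS(\phi_\one)=D(\chi_\one)$ is the unit of $Z$, so \eqref{eq:SF} gives $SF_{\phi_\one}=\xi(\delta)$. Thus $\delta$ is the form prescribed in (a), and the action (a) is the pullback along $z\mapsto F_z$.

Equations \eqref{eq:SF} and \eqref{eq:TF} now read $S_Z=\sS$ and $T_Z=e^{2\pi\ri N/12}\sT$. Since $S$ and $T$ generate $\SL$, the two actions agree projectively.
\end{proof}

\begin{remark}
The definitions \eqref{eq:defS} are preserved by ribbon equivalences, so Theorem~\ref{thm:main} holds unchanged in any other model of $\cC$. In \cite[Sec.\,6.2]{FGR2} it is written on the centre of $\mathsf Q$, which is identified with $Z$ by the isomorphism $\Upsilon$ that such an equivalence induces.
\end{remark}

\end{document}
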